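\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\dl{\delta}
\def\ep{\epsilon}
\def\al{\alpha}
\def\bt{\beta}
\def\gm{\gamma}

\begin{document}

\title[A short proof for trees of metric bundles]{A Short Proof of the Combination Theorem for Trees of Metric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halder's combination theorem for trees of metric bundles extends the theorems of Bestvina--Feighn and Mj--Sardar. We give a short proof of it that uses only the basic geometry of hyperbolic spaces. We show directly that every triangle of paths of large perimeter $\ell$ has a point within $\ell^{1-\ep}$ of its three sides. No quasiisometric sections are needed, so we obtain the theorem without its hypothesis on barycenter maps (see Theorem \ref{main}).
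\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bestvina and Feighn (\cite{BF}) showed that a tree of hyperbolic spaces with quasiisometrically (qi) embedded edge spaces is hyperbolic if it flares. Flaring means that two lifts of a geodesic, once far apart, separate exponentially in at least one direction. Building on work of Hamenst\"adt (\cite{Ham}), Mj and Sardar (\cite{MS}) proved an analogue for metric bundles. There the base is any hyperbolic space, but neighboring fibers must be Hausdorff close. Halder (\cite{Hal}) introduced trees of metric bundles, which include both classes, and proved a combination theorem for them. One cannot simply apply the two earlier theorems in succession, since a fiber is usually distorted in its bundle (see \cite[Remark 1.9]{Hal}).

The proof in \cite{BF} establishes a linear isoperimetric inequality. Later proofs construct paths that behave like geodesics (see \cite{MS,Gau,KS}). Mj and Sardar build qi sections through all points and show that the ladders between sections are hyperbolic. For trees of spaces, Kapovich and Sardar (\cite{KS}) pass from ladders to flow spaces and then to unions of flow spaces, proving hyperbolicity at each stage. Halder carries out this program for trees of metric bundles, and we know of no other proof of his theorem. The recent theorem of \cite{DDLRS}, on bundles whose fibers need not be properly embedded, also follows the strategy of \cite{MS}.

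\begin{question}
Can the total space be proved hyperbolic without first proving that some family of its subspaces is hyperbolic?
\end{question}

We give such a proof of the following theorem. The terms are explained in Definitions \ref{tmb} and \ref{flaring}.

\begin{theorem}\label{main}
Suppose $(X,B,T)$ is a tree of metric bundles, and that for some $\dl_0\ge0$ and $L_0\ge1$:
\begin{enumerate}
\item the fibers over the blocks of $B$ are $\dl_0$-hyperbolic;
\item the incidence maps of the edge spaces are $L_0$-qi embeddings;
\item $B$ is $\dl_0$-hyperbolic;
\item the flaring condition holds.
\end{enumerate}
Then $X$ is hyperbolic.
\end{theorem}

This is \cite[Theorem 1.5]{Hal} with one hypothesis removed: there the barycenter maps of the fibers are also assumed to be uniformly coarsely surjective. Our proof uses no earlier combination theorem, and no qi sections, flow spaces or retractions. What makes it short is that an error sublinear in the length of a loop is harmless. We may therefore let lifts jump by a logarithmic amount in each fiber.

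\medskip
{\bf Outline of the proof and plan of the paper:}

(0) Section \ref{prelim} recalls that a space is hyperbolic if its triangles of paths have sublinear size. Section \ref{lifts} replaces $X$ by a graph and extends flaring to lifts with jumps.

(1) In Section \ref{descent-sec} we show that each point of a fiber geodesic spanned by a path is joined to that path by a lift. It follows that some point is joined by lifts to all three sides of any given triangle.

(2) In Section \ref{stable-sec} we show that any path between the ends of a lift passes close to every point of the lift. This is where flaring is used.

(3) Section \ref{proof-sec} combines (1) and (2) to prove Theorem \ref{main}, and Section \ref{applications} lists some consequences.

\begin{remark}
Several ingredients come from earlier work. The criterion in Lemma \ref{criterion} is essentially due to Bonk (\cite{Bonk}); see also \cite{Gil}. The passage to graphs follows \cite{MS}. Moving a point along the fiber geodesics between two lifts (Lemma \ref{rungs}) is the basic property of the hallways of \cite{BF} and of Mitra's ladders (\cite{Mit}, \cite{MS}). For lifts with bounded jumps, estimates like Lemma \ref{flare} are standard in all these works. Lemma \ref{tripod} is a weak substitute for the tripods of ladders in \cite{MS,KS,Hal}.

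The longer proofs give information that ours does not. In particular, \cite{KS} describes the geodesics of a tree of spaces and allows a weaker form of flaring.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic metric spaces}
A geodesic space is {\bf $\dl$-hyperbolic} if its geodesic triangles are $\dl$-slim. We write $(y|y')_b=\frac12(d(b,y)+d(b,y')-d(y,y'))$. This product does not increase when $y$ is moved along a geodesic towards $b$. After increasing $\dl$ by a universal factor, the following standard facts hold (see \cite[III.H.1]{BH}).

\begin{itemize}
\item[(H1)] Every geodesic triangle has a point within $\dl$ of all its sides. By bisection, $[p_0,p_s]$ lies in the $\dl\lceil\log_2s\rceil$-neighborhood of $[p_0,p_1]\cup\dots\cup[p_{s-1},p_s]$.
\item[(H2)] $(y|y'')_b\ge\min\{(y|y')_b,(y'|y'')_b\}-\dl$. By bisection, $(y_0|y_s)_b\ge\min_i(y_i|y_{i+1})_b-\dl\lceil\log_2s\rceil$.
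\item[(H3)] If $o$ is a point of a geodesic $c$ nearest to $b$, then $d(b,y)\ge d(b,o)+d(o,y)-6\dl$ for all $y\in c$.
\item[(H4)] A quasigeodesic is Hausdorff close to any geodesic with the same ends, with a bound depending only on $\dl$ and its constants. Hyperbolicity of geodesic spaces is invariant under quasiisometry.
\end{itemize}

\subsection{A criterion for hyperbolicity}
A {\bf triangle of paths} is a closed rectifiable path cut into three arcs, called its sides.

\begin{lemma}\label{criterion}
Suppose $Y$ is a geodesic space and $f$ is a nondecreasing function with $f(\ell)/\ell\to0$ as $\ell\to\infty$. If every triangle of paths of perimeter at most $\ell$ has a point within $f(\ell)$ of all its sides, then $Y$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\gm$ be a geodesic, $w\in\gm$, and $\bt$ a path of length at most $\ell$ with the same ends as $\gm$. Apply the hypothesis to $\bt$ and the two halves into which $w$ cuts $\gm$. A point within $f(2\ell)$ of both halves is within $2f(2\ell)$ of $w$. Hence $d(w,\bt)\le3f(2\ell)$.

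Suppose next that every subpath of $\bt$, with ends $p,q$ say, has length at most $3d(p,q)+\kappa$. Let $w\in\gm$ be farthest from $\bt$, at distance $t$. Take the points of $\gm$ at distance $2t$ on either side of $w$, or the ends of $\gm$ if these come first. Join them to $\bt$ by shortest paths, and join the two landing points along $\bt$. This detour has length at most $20t+\kappa$ and stays at distance at least $t$ from $w$. So $t\le3f(40t+2\kappa)$, which bounds $t$ by a constant $t(\kappa)$.

Now take a geodesic triangle $xyz$, and let $z'\in[x,y]$ be nearest to $z$. The previous paragraph applies with $\kappa=0$ to $[x,z']\cup[z',z]$ and to $[y,z']\cup[z',z]$. Thus $[x,z]$ lies within $t(0)$ of $[x,y]\cup[z',z]$. Also, by connectedness, some $p\in[y,z]$ is within $t(0)$ of both $[y,z']$ and $[z',z]$, and hence within $3t(0)$ of $z'$. The same paragraph applies to $[z',p]\cup[p,z]$ with $\kappa=6t(0)$, so $[z',z]$ lies in a bounded neighborhood of $[y,z]$. Therefore the triangle is uniformly slim.
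\end{proof}

\section{Trees of metric bundles and their lifts}\label{lifts}

\subsection{Definitions}
We recall \cite[Definitions 5.2 and 5.9]{Hal}, keeping only the requirements that we use.

\begin{defn}[\bf Trees of metric bundles]\label{tmb}
Let $T$ be a simplicial tree. Let $B$ be obtained from disjoint geodesic spaces $B_v$, $v\in V(T)$, by attaching a unit segment from $B_v$ to $B_w$ for each edge $[v,w]$ of $T$. We call the spaces $B_v$ {\bf blocks} and the segments {\bf bridges}. A tree of metric bundles $(X,B,T)$ is a $1$-Lipschitz surjection $\pi:X\to B$ from a geodesic space with the following properties, for some $c_0\ge1$ and some function $\phi$.
\begin{enumerate}
\item For $b$ in a block, the fiber $F_b=\pi^{-1}(b)$ is geodesic in its induced path metric $d^f$. For $x,y\in F_b$, if $d_X(x,y)\le r$ then $d^f(x,y)\le\phi(r)$.
\item If $b,b'$ lie in one block and $d_B(b,b')\le1$, then each point of $F_b$ is within $c_0$ of a point of $F_{b'}$.
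\item For each bridge $e=[b,b']$ there is a geodesic space $X_e$ such that $\pi^{-1}(e)$ consists of $X_e\times[0,1]$, attached to $F_b$ and $F_{b'}$ by incidence maps $\vartheta_{e,b}$ and $\vartheta_{e,b'}$. Each $\{q\}\times[0,1]$ is a unit speed lift of $e$, and the fibers over interior points of $e$ are copies of $X_e$.
\end{enumerate}
\end{defn}

\begin{defn}[\bf Flaring]\label{flaring}
A $k$-qi lift of a geodesic $\gm$ of $B$ is a $(k,k)$-qi embedding $\tilde\gm$ into $X$ with $\pi\circ\tilde\gm=\gm$. The flaring condition asks that for each $k\ge1$ there be $M_k>0$, $n_k\in\mathbb N$ and $\lambda_k>1$ with the following property. If $W(t)$ is the fiber distance between two $k$-qi lifts of a geodesic $[-n_k,n_k]\to B$ and $W(0)>M_k$, then $\max\{W(-n_k),W(n_k)\}>\lambda_kW(0)$.
\end{defn}

{\bf Convention}: {\em From now on $(X,B,T)$ satisfies the hypotheses of Theorem \ref{main}. A constant is uniform if it depends only on $\dl_0,L_0,c_0,\phi$ and the flaring constants. The letter $C$ denotes a uniform constant that may change between occurrences, and $O(t)$ denotes a quantity at most $Ct$. Constants labeled by a lemma are uniform and at least $2$. For $x,y$ in one fiber, $[x,y]$ is a geodesic of that fiber.}

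\subsection{A graph model}
Let $\B$ be the graph whose vertices are all the points of the blocks. Its edges are the bridges, together with the pairs of distinct points of one block at distance at most $1$. We keep the words block and bridge for $\B$.

Let $bb'$ be an edge of $\B$, and let $x\in F_b$, $x'\in F_{b'}$. If the edge lies in a block, we call $x,x'$ {\bf matched} when $d_X(x,x')\le c_0$. If it is a bridge $e$, we call them matched when $x=\vartheta_{e,b}(q)$ and $x'=\vartheta_{e,b'}(q)$ for some $q\in X_e$. Over an edge in a block, every point has a match.

Let $\X$ be the graph whose vertices are all the points of the fibers over vertices of $\B$. A {\bf horizontal edge} joins each matched pair. A {\bf vertical edge} joins any two distinct points of a fiber with $d^f\le1$. Then $\pi$ induces a $1$-Lipschitz map $\X\to\B$.

\begin{lemma}\label{model}
The graphs $\B$ and $\X$ are uniformly quasiisometric to $B$ and $X$.
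\end{lemma}

\begin{proof}
In a block the graph distance is $\lceil d_B\rceil$, and both metrics add up along blocks and bridges. This gives the first claim. The vertices of $\X$ are $1$-dense in $X$, and adjacent ones are within $c_0$. So it suffices to bound the graph distance between vertices $x,y$ with $d_X(x,y)\le3$. At most three bridges separate $\pi x$ from $\pi y$, and a geodesic from $x$ to $y$ passes within $1/2$ of a matched pair over each of them. We may thus assume that $x,y$ lie over one block and $d_X(x,y)\le4$. Then at most four horizontal edges lead from $x$ to a point at fiber distance at most $\phi(4c_0+4)$ from $y$.
\end{proof}

From now on $d$ is the graph metric of $\B$ or $\X$, and paths in these graphs are edge paths. Fix a uniform $\dl\ge1$ for which (H1)--(H3) hold in $\B$ and in the fibers.

\begin{lemma}\label{matching}
Suppose $x,y\in F_b$ are matched with $x',y'\in F_{b'}$. Then $d^f(x',y')\le Cd^f(x,y)+C$. Moreover, each point of $[x,y]$ is within fiber distance $C$ of a point that has a match within fiber distance $C$ of $[x',y']$.
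\end{lemma}

\begin{proof}
Suppose the edge lies in a block, and choose a match for each point of $[x,y]$. Points at distance at most $1$ have matches at fiber distance at most $\phi(2c_0+1)$, which gives the inequality. The inequality is symmetric, so the matches form a uniform quasigeodesic from $x'$ to $y'$. If the edge is a bridge $e$, a geodesic of $X_e$ maps to uniform quasigeodesics from $x$ to $y$ and from $x'$ to $y'$. In both cases (H4) finishes the proof.
\end{proof}

\subsection{Lifts with jumps}

\begin{defn}\label{jlift}
Let $j\ge1$, and let $c=(b_0,\dots,b_L)$ be a path in $\B$. A {\bf $j$-lift} of $c$ is a path $\sigma$ in $\X$ whose horizontal edges lie, in order, over the edges of $c$, and which has at most $j$ vertical edges in a row. Two vertices of $\X$ are {\bf $j$-joined} if they are the ends of a $j$-lift of a geodesic of $\B$.

We write $\sigma(i)$ for a vertex of $\sigma$ between its $i$-th and $(i+1)$-st horizontal edges; any choice is allowed. For two lifts $\sigma,\tau$ of $c$, the fiber geodesic $[\sigma(i),\tau(i)]$ is their $i$-th {\bf rung}, and $w_i$ denotes its length.
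\end{defn}

A $j$-lift of $c$ has length at most $(j+1)(L+1)$. A path in a block has a lift with no vertical edges from any given starting point.

\begin{lemma}\label{rungs}
There is a constant $C_{\ref{rungs}}$ such that any two $j$-lifts $\sigma,\tau$ of $(b_0,\dots,b_L)$ satisfy the following.
\begin{enumerate}
\item $w_i+j\le C_{\ref{rungs}}^{|i-i'|}(w_{i'}+j)$ for all $i,i'$.
\item Let $v$ lie on the $i$-th rung, and let $|i-i'|=1$. Then some $C_{\ref{rungs}}j$-lift of the edge $b_ib_{i'}$ leads from $v$ to the $i'$-th rung. If $v$ is at fiber distance at least $C_{\ref{rungs}}j$ from both ends of its rung, then some $C_{\ref{rungs}}$-lift does so.
\end{enumerate}
In particular, each point of a rung lies on an $O(j)$-lift that meets every rung.
\end{lemma}

\begin{proof}
Let $|i-i'|=1$, and let $xx'$ and $yy'$ be the horizontal edges of $\sigma$ and $\tau$ over $b_ib_{i'}$. The ends of $[x,y]$ and $[x',y']$ are within $j$ of the ends of the two rungs, so Lemma \ref{matching} gives (1). For (2), move $v$ to $[x,y]$, cross to $[x',y']$ by Lemma \ref{matching}, and move to the $i'$-th rung. Quadrilaterals are $2\dl$-slim. Hence the first and last moves have length at most $j+2\dl$, and at most $2\dl$ if they start more than $j+2\dl$ from the ends of their segments. By the inequality of Lemma \ref{matching}, applied in the reverse direction, both moves start that far from the ends when $v$ is at least $Cj$ from $\sigma(i)$ and $\tau(i)$.
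\end{proof}

Call a path in $\B$ a {\bf track} if it crosses no bridge twice and its length exceeds the distance between its ends by at most $6\dl$. A geodesic followed by an edge in a block is a track. Also, let $o$ be a vertex of a geodesic $c$ nearest to $b$. Then a geodesic from $b$ to $o$, followed by a segment of $c$, is a track. This follows from (H3), since a bridge crossed by both parts would give a vertex of $c$ nearer to $b$.

\begin{lemma}\label{shift}
Suppose $c$ and $c'$ are tracks with the same ends. Then the ends of any $j$-lift of $c$ are the ends of an $O(j)$-lift of $c'$.
\end{lemma}

\begin{proof}
Both tracks cross exactly the bridges that separate their ends. Keeping the horizontal edges over these bridges, we may assume that $c=(b_i)$ and $c'=(b_i')$ lie in one block. Pad the shorter track by repeating its last vertex, at most $6\dl$ times. By (H4), $d(b_i,b_i')\le H$ for a uniform $H$. Let $\sigma$ be the given lift. Move $\sigma(i)$ to a point $x_i\in F_{b_i'}$ along at most $H$ horizontal edges, leaving the first and last of these points fixed.

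Then $x_i$ and $x_{i+1}$ are the ends of a $j$-lift of a path of length at most $2H+1$ in the block. Lift that path from $x_i$ with no vertical edges. By Lemma \ref{rungs} (1), this lift ends within fiber distance $O(j)$ of $x_{i+1}$. It also ends at bounded distance from $x_i$ in $X$. By Definition \ref{tmb} (1), $x_{i+1}$ is therefore within fiber distance $O(j)$ of a match of $x_i$, or of $x_i$ itself if $b_i'=b_{i+1}'$. So the $x_i$ lie on the required lift.
\end{proof}

The next lemma shows that jumps do not affect the rate of flaring.

\begin{lemma}\label{flare}
There are uniform constants $C$ and $n$ such that any two $j$-lifts of a geodesic $(b_0,\dots,b_L)$ satisfy
$$w_i\le Cj+C\,2^{-\min\{i,L-i\}/n}\max\{w_0,w_L\}\quad\text{for all }i.$$
\end{lemma}

\begin{proof}
Let $K=2C_{\ref{rungs}}$.

{\bf Step 1}: {\em There are uniform $n,M$ such that, for two $K$-lifts $\sigma,\tau$ of a geodesic of length $2n$, if $w_n\ge M$ then $\max\{w_0,w_{2n}\}\ge4w_n$.}

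Let $\gm$ be a geodesic of $B$ from $b_0$ to $b_{2n}$. It crosses the same bridges as $(b_i)$, and by (H4) the two are uniformly Hausdorff close in each block. For $\gm(t)$ in a block, choose a nearby $b_{i(t)}$ in that block, arranging that $i(t_0)=n$ for some $t_0$. Move $\sigma(i(t))$ and $\tau(i(t))$ to $F_{\gm(t)}$ along boundedly many horizontal edges. Over the interior of a bridge, use the segments $\{q\}\times[0,1]$ given by the horizontal edges of $\sigma$ and $\tau$, and let $b_{i(t)}$ be an end of the bridge. This gives two $k$-qi lifts of $\gm$, with $k$ uniform and independent of $n$. Let $W(t)$ be their fiber distance. By Lemma \ref{matching} and hypothesis (2), $W(t)+1$ and $w_{i(t)}+1$ agree up to a uniform factor.

If $M$ is large then $W(t_0)>M_k$. Flaring gives $W(t_0\pm n_k)>\lambda_kW(t_0)$ for one of the signs. It then forces growth by $\lambda_k$ at each further step of length $n_k$ in that direction, until we are within $n_k$ of an end of $\gm$. Since $t_0$ is at least $n/C-C$ from both ends, Lemma \ref{rungs} (1) gives $\max\{w_0,w_{2n}\}+1\ge\lambda_k^{n/C}w_n/C$, with $C$ independent of $n$. Now take $n$ large.

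{\bf Step 2}: {\em There is a uniform $A$ such that, for two $j$-lifts, if $n\le i\le L-n$ and $w_i\ge Aj$ then $\max\{w_{i-n},w_{i+n}\}\ge2w_i$.}

Start from each end of the middle half of the $i$-th rung, and apply Lemma \ref{rungs} (2) $n$ times in both directions. By Lemma \ref{rungs} (1), the points obtained stay at least $C_{\ref{rungs}}^{-n}w_i/4-Kj$ from the ends of their rungs. So if $A$ is large, the last sentence of Lemma \ref{rungs} (2) applies each time, and we obtain two $K$-lifts. They are $w_i/2\ge M$ apart over $b_i$, and at most $w_{i\pm n}$ apart over $b_{i\pm n}$. Apply Step 1.

{\bf Step 3}: If $w_i\ge Aj$, then by Step 2 the rung length at least doubles at each step of length $n$ in one fixed direction, until we are within $n$ of an end. There it is $O(\max\{w_0,w_L\}+j)$, by Lemma \ref{rungs} (1). The estimate follows.
\end{proof}

\section{Joining fiber geodesics to paths}\label{descent-sec}

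This section does not use flaring.

\begin{lemma}\label{descent}
There is a constant $C_{\ref{descent}}$ such that the following holds. Suppose $\al$ is a path in $\X$ of length at most $2^j$ whose ends are $j$-joined to $p,p'\in F_b$. Then every $v\in[p,p']$ is $C_{\ref{descent}}j$-joined to a vertex of $\al$.
\end{lemma}

\begin{proof}
We build the lift one block at a time. At each stage we have a vertex $b$, a path $\al$, and $j$-lifts of geodesics from points $p,p'\in F_b$ to the ends of $\al$. The lift built so far ends at a point $v\in[p,p']$.

Mark the two ends of $\al$ (even if they coincide) and all its other vertices over the block of $b$. The ends come with lifts from $F_b$. Join $F_b$ to each other marked vertex by a lift of a geodesic with no vertical edges. The initial points of these lifts form a broken geodesic from $p$ to $p'$ with at most $2^j$ segments. By (H1), there are consecutive marked vertices $x,x'$, with lifts $\sigma,\sigma'$, such that $v$ is within fiber distance $O(j)$ of the segment between the initial points of $\sigma$ and $\sigma'$. Move $v$ to that segment.

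{\bf Case 1}: Suppose the subpath from $x$ to $x'$ lies over the block of $b$. Then $x$ and $x'$ are equal or adjacent, so $\sigma'$ extends to a lift of a track ending at $x$. By Lemma \ref{shift} we may put this lift over the same geodesic as $\sigma$. By Lemma \ref{rungs} (2), an $O(j)$-lift leads from $v$ to their last rung, which lies within $O(j)$ of $x$. We go on to $x$ and stop.

{\bf Case 2}: Otherwise, delete from this subpath those of $x,x'$ that lie over the block. What remains is a nonempty path $\al'$ whose projection avoids the block. So a single bridge separates $\pi\al'$ from $b$; let $b'$ be its far end. If $x$ was deleted, extend $\sigma$ by the adjacent edge of the subpath, which lies over this bridge. Do the same for $x'$. Now $\sigma$ and $\sigma'$ lead to the ends of $\al'$, and both pass through $F_{b'}$. Cut them there. By Lemma \ref{shift}, put their initial parts over one geodesic from $b$ to $b'$. By Lemma \ref{rungs} (2), continue our lift from $v$ to their rung over $b'$. Start the next stage with $b'$, $\al'$ and the remaining parts of $\sigma$ and $\sigma'$.

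These remaining parts are single points or tails of the two original lifts. So they are still $j$-lifts, and the constants do not grow from stage to stage. Each new path lies beyond all the bridges crossed so far. Hence no bridge is recrossed, the process ends, and the result is an $O(j)$-lift of a geodesic.
\end{proof}

\begin{lemma}\label{tripod}
Suppose $A_1,A_2,A_3$ are the sides of a triangle of paths in $\X$ of perimeter at most $2^j$. Then there is a vertex $v$, with $\pi v\in\pi A_1$, that is $O(j)$-joined to a vertex of each $A_i$.
\end{lemma}

\begin{proof}
The images of the sides in $T$ are pairwise intersecting subtrees, so they share a vertex. Thus there are vertices $z_i\in A_i$ over one block. Put $b=\pi z_1$, and let $p_i\in F_b$ be $1$-joined to $z_i$.

By Lemma \ref{descent}, each point of $[p_1,p_2]$ is $O(j)$-joined to $A_1$ or to $A_2$. The first holds at $p_1$ and the second at $p_2$, so some $q_3\in[p_1,p_2]$ is $O(j)$-joined to both. Define $q_1$ and $q_2$ in the same way, and let $v\in F_b$ be within $\dl$ of the three sides of the fiber triangle $q_1q_2q_3$. Both $q_2$ and $q_3$ are $O(j)$-joined to $A_1$. By Lemma \ref{descent}, applied to a subpath of $A_1$, so is $v$. The same holds for $A_2$ and $A_3$.
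\end{proof}

\section{Stability of lifts}\label{stable-sec}

We need two consequences of flaring. The first says that long lifts which end near each other must converge. The second says that two distant points of a fiber cannot converge in two different directions.

\begin{lemma}\label{converge}
There is a constant $C_{\ref{converge}}$ such that the following holds for integers $r$ with $j\le r\le2^j$. Suppose $a,a'\in F_b$ are $j$-joined to the ends $z,z'$ of a path $\bt$ of length at most $r$. Suppose also that $d^f(a,a')\le2^r$ and $d(b,\pi z)\ge C_{\ref{converge}}r$. Then $a$ and $a'$ are $C_{\ref{converge}}j$-joined to a common vertex, which lies over a geodesic from $b$ to $\pi z$.
\end{lemma}

\begin{proof}
Let $c$ be the geodesic under the lift $\sigma$ from $a$ to $z$, and let $o$ be a vertex of $c$ nearest to $\pi z'$. Then $o$ is within $2r$ of every vertex of $\pi\bt$. By Lemma \ref{shift}, some $O(j)$-lift from $a'$ to $z'$ lies over the track that follows $c$ to $o$ and then goes to $\pi z'$. Let $w_0,\dots,w_L$ be the rung lengths between the two lifts from $b$ to $o$.

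The ends of the last rung are $O(j)$-joined to $z$ and $z'$. Take $r+2$ equally spaced points on this rung. By Lemma \ref{descent}, two of them are $O(j)$-joined to the same vertex of $\bt$. By Lemmata \ref{shift} and \ref{rungs} (1), these two points are at fiber distance $O(jC_{\ref{rungs}}^{2r})$. Hence $w_L\le C^r$, and also $w_0\le C^r$. Since $L\ge(C_{\ref{converge}}-2)r$, Lemma \ref{flare} gives $w_{\lfloor L/2\rfloor}=O(j)$ when $C_{\ref{converge}}$ is large. The vertex $\sigma(\lfloor L/2\rfloor)$ is then as required.
\end{proof}

\begin{lemma}\label{directions}
There is a constant $C_{\ref{directions}}$ such that the following holds. If $a,a'\in F_b$ are both $j$-joined to $q_1$ and both $j$-joined to $q_2$, then
$$d^f(a,a')\le j\,C_{\ref{directions}}^{\,1+(\pi q_1|\pi q_2)_b}.$$
\end{lemma}

\begin{proof}
Let $c$ be a geodesic from $\pi q_1$ to $\pi q_2$, let $o\in c$ be a vertex nearest to $b$, and put $g=d(b,o)$. By (H3), $g\le(\pi q_1|\pi q_2)_b+6\dl$. By Lemma \ref{shift}, we may assume that all four lifts follow one geodesic from $b$ to $o$ and then follow $c$.

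By Lemma \ref{rungs} (1), the two lifts from $a$ are $O(jC_{\ref{rungs}}^g)$ apart over $o$. Their parts over $c$ therefore combine into an $O(jC_{\ref{rungs}}^g)$-lift of $c$ from $q_1$ to $q_2$. The same is true for $a'$. These two lifts of $c$ have the same ends, so by Lemma \ref{flare} they are $O(jC_{\ref{rungs}}^g)$ apart over $o$. Going back to $b$, Lemma \ref{rungs} (1) gives $d^f(a,a')=O(jC_{\ref{rungs}}^{2g})$.
\end{proof}

\begin{prop}\label{stable}
There is a uniform $\ep>0$ such that the following holds for all sufficiently large $\ell$. Suppose $\sigma$ is a $j$-lift of a geodesic, where $j=(\log_2\ell)^2$, and $\al$ is a path of length at most $\ell$ with the same ends. Then every vertex $u$ of $\sigma$ is within $\ell^{1-\ep}$ of $\al$.
\end{prop}

{\bf Idea of the proof.} Suppose $\al$ avoids a large ball about $u$. Each time $\al$ returns near the fiber of $u$, Lemma \ref{descent} gives lifts from points near $u$ to both an earlier and a later part of $\al$. By the last two lemmata, these leave in the same direction. So the direction never changes along $\al$, although the two ends of $\al$ lie in opposite directions.

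\begin{proof}
Write $\al=(x_0,\dots,x_s)$, $y_k=\pi x_k$ and $b=\pi u$. Suppose that $d(u,\al)>\rho=\ell^{1-\ep}$. Put $m=\lceil\ell^{2\ep}\rceil$ and $r=\lceil\ell/m\rceil$, and cut $\al$ into at most $m$ {\em pieces} of length at most $r$.

{\bf Step 1: Directions at $b$.} For vertices $y,y'$ of $\B$, put $\langle y,y'\rangle=\infty$ if some bridge separates $b$ from both, and $\langle y,y'\rangle=(y|y')_b$ otherwise. This product also satisfies (H2). Indeed, if $\langle y,y'\rangle$ and $\langle y',y''\rangle$ are both infinite, then the first bridge on the way to $y'$ separates $b$ from all three vertices. If only $\langle y,y'\rangle$ is infinite, then $(y|y'')_b=(y'|y'')_b$.

Put $N=\dl\lceil\log_2(2m+1)\rceil+1$, and call $y,y'$ {\em aligned} if $\langle y,y'\rangle\ge N$. Since $b$ lies on a geodesic from $y_0$ to $y_s$, we have $\langle y_0,y_s\rangle=0$. So by (H2):
\begin{itemize}
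\item[(a)] No chain of at most $2m+1$ aligned pairs connects $y_0$ to $y_s$.
\end{itemize}
Let $Z$ be the set of vertices of the block of $b$ within $r$ of $b$. Equal or adjacent vertices outside $Z$ have $\langle y,y'\rangle\ge r$. We will take $\ep\le1/4$, so $r-\dl\lceil\log_2\ell\rceil\ge N$ for large $\ell$. Again by (H2):
\begin{itemize}
\item[(b)] Any two vertices of a subpath of $\pi\al$ that avoids $Z$ are aligned.
\end{itemize}

{\bf Step 2: Constants.} Put
$$j_1=C_{\ref{descent}}j,\qquad j_2=C_{\ref{descent}}j_1+\dl+1,\qquad D=C_{\ref{converge}}\,j_2\,C_{\ref{directions}}^{1+N},\qquad E=m^2D+\dl+1.$$
Since $N=O(\log m)$, we have $mE\le jm^\kappa$ for a uniform $\kappa\ge1$ independent of $\ep$. Take $\ep=1/(4\kappa)$. Then $mE\le\rho/2$ for large $\ell$. A $j_2$-lift from a point within $mE$ of $u$ to $\al$ has length at least $\rho/2-1$, while $\rho/(j_2r)\to\infty$ as $\ell\to\infty$. Hence, for large $\ell$:
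\begin{itemize}
\item[(c)] If $a\in F_b$ is $j_2$-joined to $x_k$ and $d^f(u,a)\le mE$, then $d(b,y_k)>C_{\ref{converge}}r\ge2r$.
\end{itemize}
We also have $j_2\le r\le2^{j_2}$ and $E\le2^r$, as Lemma \ref{converge} requires.

{\bf Step 3: Induction.} For $i=0,\dots,m$ we find $u_i\in F_b$ and an index $k_i\ge i(r+1)$ such that:
\begin{itemize}
\item $d^f(u,u_i)\le iE$, and $u_i$ is $j_1$-joined to $x_{k_i}$;
\item a chain of at most $2i$ aligned pairs connects $y_0$ to $y_{k_i}$.
\end{itemize}
Then $k_m>\ell$, which is the desired contradiction. Take $u_0=u$ and $k_0=0$, and suppose $u_i,k_i$ have been found for some $i<m$.

By (c), $y_{k_i}\notin Z$. By (a), $y_{k_i}$ is not aligned with $y_s$. So by (b) there is a first index $k'>k_i$ with $y_{k'}\in Z$. Join $x_{k'}$ to a point $p\in F_b$ by a lift of a geodesic with no vertical edges. Then $d^f(u,p)\ge\rho-r-1>mE$. Mark the $m^2+1$ points of $[u,p]$ at distances
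$$iE+\dl+1+\nu D,\qquad\nu=0,\dots,m^2,$$
from $u$. They are within $(i+1)E$ of $u$, and by slimness they are within $\dl$ of $[u_i,p]$.

Apply Lemma \ref{descent} to $(x_{k_i},\dots,x_{k'})$ and $[u_i,p]$. It shows that each marked point is $j_2$-joined to a vertex of this subpath. Apply it also to $(x_{k'},\dots,x_s)$ and $[p,u]$, using the part of $\sigma$ from $u$ to $x_s$. It shows that each marked point is $j_1$-joined to a vertex of this second subpath. There are at most $m^2$ ordered pairs of pieces. So there are two marked points $a,a'$ whose first lifts end in a common piece, and whose second lifts also end in a common piece. Let the two lifts from $a$ end at $x_k$ and $x_{k''}$, where $k_i\le k\le k'\le k''$.

By (c), Lemma \ref{converge} applies to both pairs of lifts. It gives vertices $q_1$ and $q_2$, over geodesics from $b$ to $y_k$ and to $y_{k''}$, each of which is $C_{\ref{converge}}j_2$-joined to both $a$ and $a'$. Since $d^f(a,a')\ge D$, Lemma \ref{directions} gives
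$$(y_k|y_{k''})_b\ge(\pi q_1|\pi q_2)_b\ge N.$$
So $y_k$ and $y_{k''}$ are aligned. By (c), $k<k'$ and $k''>k'+r$. By (b), $y_{k_i}$ and $y_k$ are aligned. We may therefore take $u_{i+1}=a$ and $k_{i+1}=k''$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-sec}

{\bf Strategy.} Lemma \ref{tripod} gives three lifts from one point to the sides of a triangle. We stop each lift when it first comes near its side. By Proposition \ref{stable}, the one that gets farthest in the base stops near all three sides.

\begin{prop}\label{triangles}
Let $\ep$ be as in Proposition \ref{stable}, and let $\ell$ be sufficiently large. Then every triangle of paths in $\X$ of perimeter at most $\ell$ has a vertex within $\ell^{1-\ep/2}$ of all its sides.
\end{prop}

\begin{proof}
Put $j=\log_2\ell$, $\ell'=j^2\ell$ and $\eta=(\ell')^{1-\ep}$. Lemma \ref{tripod} gives $O(j)$-lifts $\sigma_1,\sigma_2,\sigma_3$ of geodesics from a vertex $v$ to the sides $A_1,A_2,A_3$. These geodesics have length at most $\ell$, so the lifts have length $O(j\ell)$. Let $u_i$ be the first vertex of $\sigma_i$ within $\eta+1$ of $A_i$, and put $t_i=d(\pi v,\pi u_i)$. Renumber so that $t_1\ge t_2,t_3$. We claim that $u_1$ is within $O(j\eta)$ of $A_2$, and likewise of $A_3$. This suffices, because $j\eta=o(\ell^{1-\ep/2})$.

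If $u_1=v$ then $t_2=0$, so $d(v,u_2)=O(j)$ and the claim holds. Otherwise $d(u_1,A_1)>\eta$. Let $\al$ be the path that follows $\sigma_2$ from $v$ to $u_2$, takes a shortest path to $A_2$, and then runs along $A_2$ and $A_1$ to the end of $\sigma_1$. For large $\ell$, its length is at most $\ell'$ and $\sigma_1$ is a $(\log_2\ell')^2$-lift. By Proposition \ref{stable}, some vertex $x$ of $\al$ is within $\eta$ of $u_1$, and $x\notin A_1$.

If $x$ lies on $A_2$ or on the shortest path to $A_2$, then $d(u_1,A_2)\le2\eta+1$. Otherwise $x$ lies on $\sigma_2$ before $u_2$, and
$$d(\pi v,\pi x)\ge t_1-\eta\ge t_2-\eta.$$
So $\sigma_2$ has at most $\eta$ horizontal edges between $x$ and $u_2$. Hence $d(x,u_2)=O(j\eta)$, and the claim follows.
\end{proof}

Any triangle of rectifiable paths in the metric graph $\X$ can be replaced by one of edge paths, with bounded additive changes in perimeter and distances. So by Proposition \ref{triangles}, Lemma \ref{criterion} applies to $\X$ with $f(\ell)=\ell^{1-\ep/2}+C$. Thus $\X$ is hyperbolic, and by Lemma \ref{model} and (H4), so is $X$. This proves Theorem \ref{main}.\qed

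\section{Applications}\label{applications}

Taking every block to be a point gives the theorem of Bestvina and Feighn.

\begin{cor}[\cite{BF}]
A tree of uniformly hyperbolic spaces with uniformly qi embedded edge spaces is hyperbolic if it satisfies the flaring condition.
\end{cor}

Taking $T$ to be a point gives the theorem of Mj and Sardar for metric bundles (\cite[Theorem 4.3]{MS}), without its hypothesis on barycenter maps.

\begin{cor}
A metric bundle with hyperbolic base and uniformly hyperbolic fibers is hyperbolic if it satisfies the flaring condition.
\end{cor}

\begin{remark}
In \cite[Section 11]{Hal}, a combination theorem for certain complexes of hyperbolic groups (\cite[Theorem 1.3]{Hal}) is deduced from the theorem for spaces. The local groups are assumed there to be non-elementary only in order to verify the hypothesis on barycenter maps. With Theorem \ref{main}, that deduction no longer needs this assumption.
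\end{remark}

\end{document}
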